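\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{Optimal Stability of $\ell_1$-minimization in Sparse Data Reconstruction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} A stability theorem for sparse data reconstruction bounds the error by a constant $K$ times the error of best $k$-term approximation. We determine how many measurements $\ell_1$-minimization needs to achieve a given large constant $K$, when the design matrix may be chosen and each vector in $\R^n$ is to be reconstructed with high probability. If $K\to\infty$ and $\log K=o(\log(n/k))$, the answer is
$$ m=(1+o(1))\,\frac{k\log(n/k)}{\log K}, $$
and no reconstruction method of any kind can do with fewer. Thus the standard linear program attains the information-theoretic limit, including its leading constant. One random matrix achieves this for the $\ell_1/\ell_1$, $\ell_2/\ell_1$ and $\ell_2/\ell_2$ error bounds at once, and it tolerates arbitrary measurement errors of unknown size. By contrast, a matrix with independent Gaussian entries needs about $2k\log(n/k)$ rows however large $K$ is. We also prove that an error bound of Hoffman type with constant $K$ requires asymptotically exactly twice the optimal number of measurements. Hence neither such bounds nor the stable null space property can yield the optimal stability constant.

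\section{Introduction}

Measurements are rarely exact, and data are rarely exactly sparse. A reconstruction method is therefore judged by the number of measurements it uses and by the factor by which it amplifies these two imperfections. Let $A\in\R^{m\times n}$ be a design matrix, and let $y=Ax+e$ be the measurements of $x\in\R^n$. The best studied reconstruction model is
\begin{equation}\label{QC} \min_z\{\|z\|_1:\ \|Az-y\|_2\le\varepsilon\}, \end{equation}
whose case $\varepsilon=0$ is the standard $\ell_1$-minimization
\begin{equation}\label{BP} \min_z\{\|z\|_1:\ Az=y\}. \end{equation}
Put $\sigma_k(x)_q=\min\{\|x-z\|_q:\|z\|_0\le k\}$. For $e=0$, stability estimates for a solution $x^*$ take the form
\begin{equation}\label{ST} \|x-x^*\|_p\le K\,k^{1/p-1/q}\,\sigma_k(x)_q,\qquad 1\le q\le p\le2. \end{equation}

For $q=1$ such estimates follow from the restricted isometry property or the stable null space property (NSP) \cite{CRT,CDD,FR}. For $p=q=2$ they hold for each $x$ with high probability when $A$ is Gaussian \cite{W,DPW}. These results need $m$ to be of order $k\log(n/k)$. Zhao, Jiang and Luo \cite{ZJL} asked for the mildest assumption under which some stability survives. They showed that the weak range space property of $A^T$ is necessary and sufficient, and they derived their error bounds from Hoffman's lemma \cite{H}. The constants in those bounds are finite, but their size is left open. This leads to a quantitative question. \emph{How small can the stability constant of $\ell_1$-minimization be for a given number of measurements, and how much is lost against the best possible reconstruction method?}

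Lower bounds for arbitrary methods are known. Do Ba, Indyk, Price and Woodruff \cite{DIPW} proved that a bounded $K$ requires $m\ge ck\log(n/k)$, even if $A$ is random and (\ref{ST}) need only hold for each $x$ with constant probability. For $p=q=2$ and large $K$, Price and Woodruff \cite{PW} deduced $m\ge ck\log(n/k)/\log K$ from the Shannon--Hartley theorem. They matched this up to a factor $O(\log^*k)$ with a purpose-built algorithm.

The existing theory suggests that $\ell_1$-minimization gains nothing from a large $K$. If (\ref{BP}) recovers \emph{every} $k$-sparse vector, $k\geq 2$, then $m\ge ck\log(n/k)$ for any matrix \cite{LN,FPRU}. If $A$ has independent standard Gaussian entries, even the recovery of one $k$-sparse vector requires about $2k\log(n/k)$ rows \cite{DT}, and this phase transition is shared by many other ensembles \cite{BLM}. The transition can depend on correlations between the columns \cite{Hu}. However, the substantial improvements known to us for signed data change the method. They use reweighting \cite{KXAH,XC}, or message passing with a known distribution of the data \cite{KMSSZ,DJM}.

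The purpose of this paper is to show that no change of method is needed. Write
\begin{equation}\label{m0} m_0(k,n,K)=\frac{k\log(n/k)}{\log K}. \end{equation}
For every $\eta>0$ there is a constant $C$ such that, whenever $K\ge C$ and $n/k\ge K^C$, the following hold.
\begin{itemize}
\item There is a random matrix with at most $(1+\eta)m_0$ rows such that, for each $x$, with probability at least $1-\eta$, every solution of (\ref{BP}) satisfies (\ref{ST}) for all $p,q$ (Corollary 4.4).
\item Any method that achieves (\ref{ST}) with this probability for one pair $(p,q)$ needs at least $(1-2\eta)m_0$ rows (Theorem 2.3).
\item The least number of rows for an error bound of Hoffman type with constant $K$ on most supports lies between $(2-\eta)m_0$ and $(2+\eta)m_0$ (Theorem 5.2).
\end{itemize}
The first statement is the main result. It comes from Theorem 4.3, which gives one matrix that works for most supports, for all vectors on those supports and for all measurement errors. In this range it removes the factor $\log^*k$ of \cite{PW} and identifies the leading constant. The second statement is the argument of \cite{DIPW,PW} with the constants tracked.

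The design encodes the position of a nonzero entry as a point on a sphere of dimension $d\approx m/k$, at resolution $r\approx(k/n)^{1/d}$. An error of size $\delta$ in this point should displace a mass of about $\delta/r$. The $\ell_1$-norm, however, distinguishes neighboring points only at order $r^2$. A dual certificate therefore gives $K\approx r^{-2}$. To reach $K\approx r^{-1}$, we use the exact minimality of $x^*$ and compare it with a second vector that has the same measurements.

Several ingredients come from earlier work. We estimate Gaussian widths by distances to a dual set, as in \cite{S,CRPW}. The top level of the design imitates block-sparse recovery with long blocks \cite{SPH}. Clusters of nearby points were used in \cite{BLN} to construct symmetric polytopes with many faces. Unknown noise levels are handled by the quotient property of \cite{W}.

This paper is organized as follows. Section 2 contains the definitions, the lower bound and the Gaussian tools. Section 3 constructs the design matrix. Section 4 proves the optimal stability of $\ell_1$-minimization, and section 5 treats error bounds of Hoffman type.

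\emph{Notation.} Logarithms are natural, and $a^+=\max\{a,0\}$. For an index set $S$, we write $\overline S$ for its complement, $\one_S$ for its indicator vector, and $x_S$ for the vector equal to $x$ on $S$ and zero elsewhere. The coordinate vectors are $\one_t$. A $k$-set is a subset of $\{1,\dots,n\}$ with $k$ elements. The letter $g$ denotes a standard Gaussian vector, and $w(U)=\E\max_{v\in U}\ip gv$ is the Gaussian width of a compact set $U$.

\section{Stability constants and the information-theoretic limit}

We begin with the two notions used throughout the paper.

\medskip
\textbf{Definition 2.1.} Let $1\le q\le p\le 2$. A random pair $(A,\Delta)$, with $A\in\R^{m\times n}$ and $\Delta:\R^m\to\R^n$ measurable, is \emph{$(K,\rho)$-stable of type $(p,q)$} if, for each $x\in\R^n$, the vector $x^*=\Delta(Ax)$ satisfies (\ref{ST}) with probability at least $1-\rho$.

\medskip
\textbf{Definition 2.2.} A vector $x^*$ is \emph{$\ell_1$-minimal} for $A$ if $\|x^*\|_1\le\|z\|_1$ whenever $Az=Ax^*$.

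\medskip
In the language of \cite{ZJL}, this is the individual weak range space property of $A^T$ at $x^*$. All solutions of (\ref{QC}) are $\ell_1$-minimal, whichever norm is used in the constraint. So are all solutions of the Lasso and of the Dantzig selector.

We first prove the necessary condition. The superposition of scales below is due to \cite{DIPW}, and the use of channel capacity to \cite{PW}.

\medskip
\textbf{Theorem 2.3.} \emph{For every $\eta\in(0,1)$ there is $C$ such that, if $K\ge C$ and $n/k\ge C$, every $(K,\rho)$-stable pair of any type has $m\ge(1-\rho-\eta)\,m_0(k,n,K)$.}

\medskip
\emph{Proof.} Put $\beta=\eta/4$, $\lambda=\beta/(8K)$ and $M=\lfloor n/k\rfloor$. Fix $k$ disjoint blocks of $M$ indices. Let $X_0,\dots,X_{T-1}$ be independent indicator vectors, each obtained by choosing one index uniformly and independently from every block. Let $W=g/n^2$. All of these are independent of each other and of $(A,\Delta)$. Define
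$$ x^{(j)}=\sum_{i=j}^{T-1}\lambda^{i-j}X_i+\lambda^{T-j}W. $$
With probability at least $1-1/n$ we have $\|W\|_1\le1$, and then $\|x^{(j)}-X_j\|_s\le2\lambda k^{1/s}$ for all $s\geq1$. If (\ref{ST}) also holds for $x^{(j)}$, then
$$ \|\Delta(Ax^{(j)})-X_j\|_p\le4\lambda Kk^{1/p}=\beta k^{1/p}/2 . $$
Estimate the chosen index in each block by the position of the largest entry of $\Delta(Ax^{(j)})$ there. A wrong block contains an error of size at least $1/2$, so on the above event at most $\beta k$ blocks are wrong. Fano's inequality, applied in each block, bounds the mutual information:
$$ I(X_j;Ax^{(j)}\mid A,\Delta)\ge I_0:=k\big[(1-\rho-\beta-1/n)\log M-\log2\big]. $$
Given $A$ and $X_0,\dots,X_{j-1}$, the vectors $Ax^{(0)}$ and $Ax^{(j)}$ determine each other. By the chain rule, $I(X_0,\dots,X_{T-1};Ax^{(0)}\mid A,\Delta)\ge TI_0$.

This information depends only on the row space of $A$, so we may take the rows orthonormal. Then $Ax^{(0)}$ is a signal of norm at most $2\sqrt k$ plus white Gaussian noise of variance $\lambda^{2T}/n^4$. Hence
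$$ TI_0\le\tfrac m2\log(1+4kn^4\lambda^{-2T}). $$
Dividing by $T$ and letting $T\to\infty$ gives $m\log(8K/\beta)\ge I_0$. This implies the assertion when $K$ and $n/k$ are large. \hfill$\Box$

\medskip
We will use two standard consequences of Gordon's comparison inequalities.

\medskip
\textbf{Lemma 2.4.} (Gordon \cite{G85,G88}) \emph{Let $\Gamma$ have $M$ rows and independent standard Gaussian entries, and let $\lambda>0$.}

(i) \emph{Let $\Phi$ be a matrix and $\psi$ a continuous, positively homogeneous function. Suppose that $\ip g{\Phi v}\le\psi(v)+\omega(g)\|\Phi v\|_2$ for all $g$ and $v$. Then, with probability at least $1-2e^{-\lambda^2/2}$,}
$$ \Big|\|\Gamma\Phi v\|_2-\sqrt M\|\Phi v\|_2\Big|\le\psi(v)+(\E\omega+\lambda+1)\|\Phi v\|_2\quad\textit{for all }v. $$

(ii) \emph{Let $U$ be compact and convex. With probability at least $1-e^{-\lambda^2/2}$, the set $\Gamma U$ contains the ball about the origin of radius $w(U)-(\sqrt M+\lambda)\max_{v\in U}\|v\|_2$, provided this number is positive.}

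\medskip
For (i), compare $\ip y{\Gamma\Phi v}$ with $\ip hy+\ip g{\Phi v}$ on $\|y\|_2=\|\Phi v\|_2=1$, where $h$ is standard Gaussian in $\R^M$. The comparison allows the shifts $\pm\psi(v)$ (see also \cite{TOH}). It gives
$$ \E\inf_v(\|\Gamma\Phi v\|_2+\psi(v))\ge\E\|h\|_2-\E\omega,\qquad \E\sup_v(\|\Gamma\Phi v\|_2-\psi(v))\le\E\|h\|_2+\E\omega . $$
If $\Phi v=0$, the hypothesis gives $\psi(v)\ge0$. Part (ii) rests on the inequality $\E\min_{\|y\|_2=1}\max_{v\in U}\ip y{\Gamma v}\ge w(U)-\sqrt M\max_U\|v\|_2$. In both parts, Gaussian concentration gives the probability.

\section{A hierarchical design matrix}

Throughout this section and the next, $\theta\in(0,10^{-4}]$ is a small constant. The integers $d$ and $J$ both exceed a sufficiently large number depending only on $\theta$. Put
$$ R=\lceil\theta J\rceil,\qquad r=\theta^J,\qquad L=\theta^{-R}\le r^{-2\theta}. $$
We write $a\lesssim b$ if $a\le L^{C_0}b$ for an absolute constant $C_0$, which does \emph{not} depend on $\theta$. Since $J$ is large, any fixed function of $\theta$ times $\sqrt J$ is at most $L$. Only finitely many exponents $C_0$ occur, and we take $\theta$ so small that $L^{C_0}r\le1/2$ for all of them.

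\subsection{The construction}

Let $\mathcal C$ be a maximal $5\theta$-separated subset of the unit ball of $\R^d$, and let $Q=|\mathcal C|$. Every point of the ball is within $5\theta$ of $\mathcal C$, and comparison of volumes gives $(5\theta)^{-d}\le Q\le\theta^{-d}$. Let $B=k\lceil e^{\theta^2d}\rceil$, and assume that
\begin{equation}\label{nJ} BQ^{J-1}\le n\le BQ^J. \end{equation}
Label the $n$ indices by distinct words $t=(b,c_1,\dots,c_J)$, with a \emph{root} $b\in\{1,\dots,B\}$ and \emph{digits} $c_j\in\mathcal C$. Do this so that all $BQ^{J-1}$ prefixes $(b,c_1,\dots,c_{J-1})$ occur, with multiplicities differing by at most one.

Let $N_j(t)$ be the set of indices with the same root and the same first $j$ digits as $t$. These sets are the \emph{nodes} of depth $j$. The nodes of depth $R$ are called \emph{cells}. We have $N_J(t)=\{t\}$ and
\begin{equation}\label{size} Q^{J-j-1}\le|N_j(t)|\le\min\{Q^{J-j},\,2n/(BQ^j)\}\qquad(j<J). \end{equation}
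Attach to $t$ the unit vector
$$ \varphi(t)=\Big(\sqrt{1-\|\xi(t)\|_2^2},\ \xi(t)\Big)\in\R^{d+1},\qquad\text{where }\ \xi(t)=\sum_{j=1}^J\theta^jc_j . $$
Suppose $t$ and $t'$ have the same root and first differ in digit $h$. Summing geometric series gives
\begin{equation}\label{geo} 2\theta^{h+1}\le\|\varphi(t)-\varphi(t')\|_2\le3\theta^h,\qquad 2\theta^{2h+2}\le1-\ip{\varphi(t)}{\varphi(t')}\le5\theta^{2h}. \end{equation}

For a node $\nu$ and $v\in\R^n$, put $\mu_\nu(v)=\sum_{t\in\nu}v_t\varphi(t)$. Let $\Phi v$ be the vector with one block $\theta^{6j}\mu_\nu(v)$ for each node $\nu$ of each depth $j=0,\dots,R$. Note that $\|\Phi\one_t\|_2\le2$, and that $\Phi v=0$ if $\mu_\nu(v)=0$ for every cell $\nu$. Let $\Gamma_1,\Gamma_2$ be independent standard Gaussian matrices with
$$ m_1=\lceil(1+100\theta)dk\rceil\quad\text{and}\quad m_2=\lceil\theta dk\rceil $$
rows, respectively. The design matrix is
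\begin{equation}\label{A} A=\begin{pmatrix}A_1\\A_2\end{pmatrix},\qquad A_1=\frac{\Gamma_1\Phi}{\sqrt{m_1}},\qquad A_2=\frac{\Gamma_2}{\sqrt{m_2}}. \end{equation}

The first lemma says that a typical index is surrounded by its neighbors. Let $P_j(t)$ be the cone of vectors that are supported on $N_j(t)$ and nonnegative at all indices other than $t$.

\medskip
\textbf{Lemma 3.1.} \emph{Let $2R\le\ell\le J-1$, and let $t$ lie in the cell $\nu$. Suppose that two of the digits $c_{\ell-R+1},\dots,c_\ell$ of $t$ are more than $1/4$ apart. Then for every $\delta\in\R^{d+1}$ there is $\pi\in P_{\ell-R}(t)$ with $\mu_\nu(\pi)=\delta$ and $\|\pi\|_1\le\theta^{-\ell-1}\|\delta\|_2$.}

\medskip
\emph{Proof.} The vectors $\pm\one_t$ and $\one_{t'}-\one_t$, for $t'\in N_{\ell-R}(t)\subseteq\nu$, lie in $P_{\ell-R}(t)$ and have $\ell_1$-norm at most $2$. It suffices to show that the convex hull of their images under $\mu_\nu$ contains the ball of radius $2\theta^{\ell+1}$. By separation, we must show that every unit vector $a=(a_0,a')\in\R\times\R^d$ has inner product at least $2\theta^{\ell+1}$ with one of these images.

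This is clear if $|\ip a{\varphi(t)}|\ge1/2$. Otherwise $|a_0|\le0.6$ and $\|a'\|_2\ge0.8$. Put $\beta=a'/\|a'\|_2$. The midpoint of the two given digits has norm at most $1-1/128$, so one of them, say $c_j$, has $\ip\beta{c_j}\le1-1/128$. Choose $c\in\mathcal C$ within $5\theta$ of $\beta$. Let $t'$ be an index whose root and first $J-1$ digits are those of $t$, except that $c_j$ is replaced by $c$. Then $t'\in N_{\ell-R}(t)$ and
$$ \ip\beta{\xi(t')-\xi(t)}\ge\theta^j(1/128-5\theta)-2\theta^J\ge\theta^j(1/128-7\theta). $$
The first coordinates of $\varphi(t)$ and $\varphi(t')$ differ by at most $6\theta^{j+1}$. Therefore $\ip a{\varphi(t')-\varphi(t)}\ge\theta^j(1/160-13\theta)\ge2\theta^{\ell+1}$. \hfill$\Box$

\medskip
Call $t$ \emph{regular} if any $R$ consecutive digits among $c_1,\dots,c_{J-1}$ include two that are more than $1/4$ apart. For a $k$-set $S$, let $S_0$ consist of the regular $t\in S$ with $N_R(t)\cap S=\{t\}$. For $t\in S_0$, let $h(t)\le R$ be the least $j$ with $N_j(t)\cap S=\{t\}$. We call $S$ \emph{admissible} if
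\begin{equation}\label{adm} |S\setminus S_0|\le r^{10}k\qquad\text{and}\qquad\sum_{t\in S_0}\theta^{-12h(t)}\le(1+\theta)k. \end{equation}

\medskip
\textbf{Lemma 3.2.} \emph{The fraction of $k$-sets that are not admissible is at most $5\theta^{-13}e^{-\theta^2d}$.}

\medskip
\emph{Proof.} Choose $S$ and then $t\in S$ uniformly. By (\ref{size}), for $j\leq R$ the node $N_j(t)$ contains another element of $S$ with probability at most $2e^{-\theta^2d}Q^{-j}$. So the terms with $h(t)\ge1$ in (\ref{adm}) have expected sum at most
$$ 2ke^{-\theta^2d}\sum_{j\ge0}\theta^{-12(j+1)}Q^{-j}\le4\theta^{-12}e^{-\theta^2d}k. $$
The other terms sum to at most $k$.

By comparison of volumes, a ball of radius $1/4$ contains at most $((1/2+5\theta)/(5\theta))^d\le0.6^dQ$ points of $\mathcal C$. Each prefix has at most twice its uniform probability. Hence $t\notin S_0$ with probability at most $2J\cdot0.6^{d(R-1)}+2Q^{-R}$. This is at most $r^{10}e^{-d}$, because $R\ge\theta J$ and $d,J$ are large. Two applications of Markov's inequality finish the proof. \hfill$\Box$

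\subsection{Properties of the two blocks}

Fix an admissible $S$. We assign a weight $\gamma_{t'}$ to every $t'\notin S_0$. If the cell of $t'$ contains some $t\in S_0$, and $t,t'$ first differ in digit $h$, put $\gamma_{t'}=\theta^{2h+2}$. If the cell does not meet $S_0$, put $\gamma_{t'}=\theta^{2R+2}$. Lemma 2.4 will always be applied with $\lambda=\theta\sqrt{m_2}/2$, so that $\lambda^2\ge\theta^3dk/4$.

\medskip
\textbf{Lemma 3.3.} \emph{With probability at least $1-e^{-\theta^4dk}$, the following hold.}

(i) \emph{For all $v\in\R^n$,}
$$ \sqrt k\,\|\Phi v\|_2+\sum_{t\notin S_0}\gamma_t|v_t|\le\theta^{-1}\sqrt k\,\|A_1v\|_2+\|v_{\overline{S_0}}\|_1-\|v_{S_0}\|_1 . $$

(ii) \emph{The columns of $A_1$ have norm at most $5$.}

(iii) \emph{Every $f\in\R^{m_1}$ equals $A_1v$ for some $v$ with $\|v\|_2+\|v\|_1/\sqrt k\lesssim\|f\|_2$.}

\medskip
\emph{Proof.} Let $g=(g_\nu)$ have one block in $\R^{d+1}$ for each node of depth at most $R$. We first truncate $g$. At depth $0$, let $\widehat g_\nu$ be the projection of $g_\nu$ onto
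$$ \{(a_0,a'):\ |a_0|\le4\theta\sqrt d,\ \|a'\|_2\le(1+4\theta)\sqrt d\}. $$
At depth $j\ge1$, let $\widehat g_\nu$ be the projection of $g_\nu$ onto the ball of radius $\theta^{-j}\sqrt d$. If $F$ is $1$-Lipschitz and $s\geq0$, Gaussian concentration gives $\E[(F(g)-\E F(g)-s)^+]^2\le2e^{-s^2/2}$. Consequently
\begin{equation}\label{clip} \E\|g-\widehat g\|_2^2\le6Be^{-8\theta^2d}+2B\sum_{j\ge1}Q^je^{-d\theta^{-2j}/8}\le16k. \end{equation}
Put $G(t)=\sum_{j=0}^R\theta^{6j}\widehat g_{N_j(t)}$ and $\tau=8\theta\sqrt d$. Then $(\Phi^T\widehat g)_t=\ip{G(t)}{\varphi(t)}$. Since $\|\xi(t)\|_2\le\theta/(1-\theta)$,
\begin{equation}\label{G1} \|G(t)\|_2\le(1+9\theta)\sqrt d,\qquad|\ip{G(t)}{\varphi(t)}|\le7\tau/8. \end{equation}
If $t,t'$ have the same root and first differ in digit $h$, then
\begin{equation}\label{G2} \|G(t)-G(t')\|_2\le4\theta^{5h}\sqrt d\le\tau\theta^{2h+2}. \end{equation}

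Given signs $s_t$ for $t\in S_0$, form $\zeta$ from $\widehat g$ by adding $\theta^{-6h(t)}(\tau s_t\varphi(t)-G(t))$ to the block of the node $N_{h(t)}(t)$, for each $t\in S_0$. These nodes are disjoint. For $t'\in N_{h(t)}(t)$ we obtain
$$ (\Phi^T\zeta)_{t'}=\ip{\tau s_t\varphi(t)+G(t')-G(t)}{\varphi(t')}. $$
This equals $\tau s_t$ if $t'=t$. If $t'$ first differs from $t$ in digit $h$, its absolute value is at most $\tau(1-\theta^{2h+2})$, by (\ref{geo}) and (\ref{G2}). Outside these nodes, (\ref{G1}) applies. Hence $|(\Phi^T\zeta)_{t'}|\le\tau(1-\gamma_{t'})$ for all $t'\notin S_0$. By (\ref{adm}) and (\ref{G1}), for every choice of signs,
$$ \|g-\zeta\|_2\le\omega(g):=\|g-\widehat g\|_2+(1+17\theta)\sqrt{(1+\theta)dk}. $$
By (\ref{clip}), $\E\omega\le(1+19\theta)\sqrt{dk}$.

Given $v$, choose the signs so that $s_tv_t=-|v_t|$. Then $\ip g{\Phi v}\le\psi(v)+\omega(g)\|\Phi v\|_2$, where
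$$ \psi(v)=\tau\Big(\sum_{t\notin S_0}(1-\gamma_t)|v_t|-\|v_{S_0}\|_1\Big). $$
We have $(1+45\theta)\sqrt{dk}\le\sqrt{m_1}\le2\sqrt{dk}$ and $\lambda+1\le\theta\sqrt{dk}$. So Lemma 2.4(i) yields
$$ 20\theta\sqrt{dk}\,\|\Phi v\|_2\le2\sqrt{dk}\,\|A_1v\|_2+\psi(v). $$
Division by $\tau$ proves (i).

By (\ref{G1}), we also have $\ip g{\Phi v}\le\tau\|v\|_1+\|g-\widehat g\|_2\|\Phi v\|_2$. A second application of Lemma 2.4(i), evaluated at $v=\one_t$, gives (ii).

For (iii), select $B'=\lceil\theta^{-4}\rceil k\le B$ nodes of depth $0$. Let $U$ consist of the vectors supported on their union that have $\ell_1$-norm at most $1$ on each of them. For $v\in U$ we have $\|v\|_1\le B'$, $\|v\|_2\le\sqrt{B'}$ and $\|\Phi v\|_2\le2\sqrt{B'}$. In each selected node, write $g_\nu=(g_0,g')$ and choose an index $t$, depending only on $g'$, whose first digit is within $5\theta$ of $g'/\|g'\|_2$. Then $\E\ip g{\Phi\one_t}=\E\ip{g'}{\xi(t)}\ge\theta\sqrt d/2$. Thus
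$$ w(\Phi U)\ge B'\theta\sqrt d/2\ge\sqrt{B'dk}/(2\theta). $$
By Lemma 2.4(ii), $A_1U$ contains the ball of radius $\sqrt{B'}$, and (iii) follows by scaling. The total probability of failure is at most $5e^{-\lambda^2/2}\le e^{-\theta^4dk}$. \hfill$\Box$

\medskip
Put $\Lambda=R\log Q$ and $\ell_a=J-aR$ for $a=0,\dots,\bar a$, where $\bar a$ is the largest integer with $\ell_{\bar a}\ge3R$. Then
\begin{equation}\label{grid} 1\le\bar a\le1/\theta,\qquad\ell_{\bar a}<4R,\qquad|N_{\ell_a}(t)|\le e^{a\Lambda}. \end{equation}
Both $a\Lambda$ and $\log(n/k)$ are at most $2Jd\log(1/\theta)$. Hence
\begin{equation}\label{logs} \sqrt{2a\Lambda/m_2}\le L/\sqrt k,\qquad\sqrt{2\log(n/k)/m_2}\le L/\sqrt k. \end{equation}

The next lemma concerns displacements of mass from a set $I$ to neighbors at depth about $\ell_a$. If $2|I|a\Lambda$ is below $m_2$, the second block detects them. If it is above $m_2$, they can produce any value of the second block. It is essential that the two thresholds agree up to a factor $1+O(\theta)$.

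\medskip
\textbf{Lemma 3.4.} \emph{With probability at least $1-e^{-\theta^4dk}$, the following hold for all $I\subseteq S_0$ and $0\le a\le\bar a$.}

(i) \emph{Let $N=\bigcup_{t\in I}N_{\ell_a}(t)$. For all $v\in\R^n$,}
$$ \big|\|A_2v\|_2-\|v\|_2\big|\le\theta\|v\|_2+\sqrt{2a\Lambda/m_2}\,\|v_{N\setminus I}\|_1+L\|v_{\overline N}\|_1/\sqrt k . $$

(ii) \emph{Suppose that $2|I|a\Lambda\ge(1+20\theta)m_2$. For all signs $(s_t)_{t\in I}$ and all $f\in\R^{m_2}$, there is $v=\sum_{t\in I}v^t$ with $A_2v=f$ and}
$$ s_tv^t\in P_{\ell_a-2R}(t),\qquad\Phi v^t=0,\qquad\|v^t\|_1\le L\|f\|_2/\sqrt k . $$

\medskip
\emph{Proof.} (i) Truncate the entries of $g\in\R^n$ in absolute value at $0$ on $I$, at $\sqrt{2a\Lambda}$ on $N\setminus I$, and at $\sqrt{2\log(n/k)}$ elsewhere. We have $\E[(|g_t|-s)^+]^2\le e^{-s^2/2}$ for $s\geq0$, so the part removed has expected squared norm at most $3k$. Apply Lemma 2.4(i) with $\Phi$ the identity and $\psi$ the correspondingly weighted sum of the $|v_t|$. The assertion follows from $\sqrt{3k}+\lambda+1\le\theta\sqrt{m_2}$ and (\ref{logs}).

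(ii) Here $a\ge1$. Put $\ell=\ell_a$. For $t\in S_0$ define the compact convex set
$$ U_t=\{v\in P_{\ell-2R}(t):\ \Phi v=0,\ \|v\|_1\le3,\ \|v\|_2\le1+2\theta\}. $$
For $t'\in N_\ell(t)\setminus\{t\}$, apply Lemma 3.1 with $\ell-2$ in place of $\ell$ and with $\delta=\varphi(t)-\varphi(t')$. By (\ref{geo}), this gives $\pi^{t'}\in P_{\ell-2R}(t)$ with $\|\pi^{t'}\|_1\le3\theta^2\le\theta$ and
$$ \Phi(\one_{t'}-\one_t+\pi^{t'})=0. $$
By (\ref{size}), $N_\ell(t)\setminus\{t\}$ contains $\lceil\theta^{-2}\rceil$ disjoint groups of $Q^{aR-2}\ge e^{(1-\theta)a\Lambda}$ indices. In each group select the index $t'$ with the largest $g_{t'}$. The average of the corresponding vectors $\one_{t'}-\one_t+\pi^{t'}$ lies in $U_t$.

The expected maximum of $M$ independent standard Gaussian variables is $(1+o(1))\sqrt{2\log M}$. So each selected $g_{t'}$ has expectation at least $(1-\theta)\sqrt{2a\Lambda}$. Also $|N_{\ell-2R}(t)|\le e^{3a\Lambda}$, so the largest absolute entry of $g$ on this node has expectation at most $2\sqrt{2a\Lambda}$. Therefore
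$$ w(U_t)\ge(1-3\theta)\sqrt{2a\Lambda}. $$

The sets $U_t$ are supported on different cells. Hence $U=\sum_{t\in I}s_tU_t$ lies in the ball of radius $(1+2\theta)\sqrt{|I|}$, while
$$ w(U)\ge(1-3\theta)|I|\sqrt{2a\Lambda}\ge(1+5\theta)\sqrt{|I|m_2}. $$
By Lemma 2.4(ii), $A_2U$ contains the ball of radius $\theta\sqrt{|I|}$. Scaling gives the required $v$ with $\|v^t\|_1\le3\|f\|_2/(\theta\sqrt{|I|})$. This is at most $L\|f\|_2/\sqrt k$, since $|I|\ge m_2/(2a\Lambda)\ge\theta k/(4J\log(1/\theta))$.

There are at most $3^k(1+1/\theta)$ choices of $I$, $a$ and the signs. The probability of failure is at most $3^{k+1}(1+1/\theta)e^{-\theta^3dk/8}\le e^{-\theta^4dk}$. \hfill$\Box$

\section{Optimal stability of $\ell_1$-minimization}

The next two lemmas are deterministic. Let $S$ be admissible, and let the matrix (\ref{A}) satisfy the conclusions of Lemmas 3.3 and 3.4. Let $x$ be supported on $S$, and let $z\in\R^n$. Put
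$$ u=z-x,\qquad\kappa_0=\|Au\|_2+\frac{(\|z\|_1-\|x\|_1)^+}{\sqrt k},\qquad\kappa=\kappa_0+r^3\|u\|_2, $$
and $\delta_\nu=\mu_\nu(u)$ for each cell $\nu$. Sums over $\nu$ below run over the cells. The triangle inequality and (\ref{adm}) give
\begin{equation}\label{cone} \|u_{\overline S}\|_1\le\|u_S\|_1+\sqrt k\,\kappa_0,\qquad\|u_{S\setminus S_0}\|_1\le r^5\sqrt k\,\|u\|_2\le r^2\sqrt k\,\kappa . \end{equation}
In particular,
\begin{equation}\label{l1l2} \|u\|_1/\sqrt k\le2\|u\|_2+\kappa_0. \end{equation}

For $t\in S_0$, let $\nu(t)$ be its cell, and choose a sign $s_t$ with $s_tx_t=|x_t|$. Define
$$ D_t(v)=\|v_{\nu(t)}\|_1-s_t\ip{\varphi(t)}{\mu_{\nu(t)}(v)}. $$
The vector $x$ vanishes on $\nu(t)\setminus\{t\}$. Together with (\ref{geo}), this gives
\begin{equation}\label{D1} D_t(z)\ge\sum_{t'\in\nu(t)\setminus\{t\}}\gamma_{t'}|u_{t'}|,\qquad\|z_{\nu(t)}\|_1=|x_t|+D_t(z)+s_t\ip{\varphi(t)}{\delta_{\nu(t)}}. \end{equation}
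If $s_tv\ge0$ on $\nu(t)$, then
\begin{equation}\label{D2} D_t(v)=\sum_{t'\in\nu(t)\setminus\{t\}}\big(1-\ip{\varphi(t)}{\varphi(t')}\big)\,s_tv_{t'}, \end{equation}
and the coefficient in parentheses is at most $\theta^{2j}$ for $t'\in N_j(t)$.

\medskip
\textbf{Lemma 4.1.} \emph{For every $z$,}
\begin{equation}\label{basic} \Big(\sum_\nu\|\delta_\nu\|_2^2\Big)^{1/2}\lesssim\kappa,\qquad\sum_{t\notin S_0}\gamma_t|u_t|+\sum_\nu\|\delta_\nu\|_2+\sum_{t\in S_0}D_t(z)\lesssim\sqrt k\,\kappa . \end{equation}
\emph{Moreover, $\|u\|_2\lesssim\kappa_0/r^2$.}

\medskip
\emph{Proof.} By (\ref{cone}), $\|u_{\overline{S_0}}\|_1-\|u_{S_0}\|_1\le3\sqrt k\kappa$. So Lemma 3.3(i) gives $\|\Phi u\|_2\lesssim\kappa$ and $\sum\gamma_t|u_t|\lesssim\sqrt k\kappa$. The vector $\Phi u$ contains the blocks $L^{-6}\delta_\nu$, which proves the first bound.

To bound $\sum\|\delta_\nu\|_2$, use the Cauchy--Schwarz inequality on the at most $k$ cells that meet $S_0$. On the other cells, use $\|\delta_\nu\|_2\le\|u_\nu\|_1$ and $\gamma_t=\theta^2L^{-2}$. Next, (\ref{cone}) gives
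$$ \sum_{t\in S_0}\|z_{\nu(t)}\|_1\le\|z\|_1-\|z_{S\setminus S_0}\|_1\le\|x_{S_0}\|_1+2\sqrt k\,\kappa . $$
The identity in (\ref{D1}) now bounds $\sum D_t(z)$, and (\ref{basic}) is proved.

All weights are at least $\theta^2r^2$, and $|u_t|\le\|\delta_{\nu(t)}\|_2+\|u_{\nu(t)\setminus\{t\}}\|_1$ for $t\in S_0$. Hence $\|u\|_1\lesssim\sqrt k\kappa/r^2$. Lemma 3.4(i) with $I=\emptyset$ gives $\|u\|_2\lesssim\kappa/r^2=\kappa_0/r^2+r\|u\|_2$. The last term is absorbed by the left side, because $L^{C_0}r\le1/2$. \hfill$\Box$

\medskip
The central step is that minimality improves $r^{-2}$ to $r^{-1}$.

\medskip
\textbf{Lemma 4.2.} \emph{If $z$ is $\ell_1$-minimal for $A$, then $\|u\|_2\lesssim\kappa_0/r$.}

\medskip
\emph{Proof.} \emph{Step 1: a vector near $x$ that matches the first block.} Each cell $\nu$ contains an index satisfying the hypothesis of Lemma 3.1 with $\ell=J-1$. So there is a vector $\pi^\nu$ supported on $\nu$ with
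$$ \mu_\nu(\pi^\nu)=\delta_\nu,\qquad\|\pi^\nu\|_1\le\|\delta_\nu\|_2/r . $$
If $\nu=\nu(t)$ with $t\in S_0$, we apply the lemma at $t$ to $s_t\delta_\nu$, and so arrange that $s_t\pi^\nu\in P_{J-1-R}(t)$. Let
$$ S_1=\{t\in S_0:\ |x_t|\ge\|\delta_{\nu(t)}\|_2/r\}. $$
Define $\widetilde x$ cell by cell.
\begin{itemize}
\item[(a)] If $\nu$ meets $S_1$, put $\widetilde x_\nu=x_\nu+\pi^\nu$.
\item[(b)] If $\nu$ meets $S\setminus S_0$, again put $\widetilde x_\nu=x_\nu+\pi^\nu$.
\item[(c)] Otherwise $\|x_\nu\|_1\le\|\delta_\nu\|_2/r$. Let $\widetilde x_\nu$ be whichever of $z_\nu$ and $x_\nu+\pi^\nu$ has the smaller $\ell_1$-norm.
\end{itemize}
The cases are disjoint. In each of them, $\mu_\nu(\widetilde x)=\mu_\nu(z)$ and $\|\widetilde x_\nu-x_\nu\|_1\le3\|\delta_\nu\|_2/r$. Thus $A_1\widetilde x=A_1z$, and (\ref{basic}) gives
$$ \|\widetilde x-x\|_2+\|\widetilde x-x\|_1/\sqrt k\lesssim\kappa/r. $$
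By Lemma 3.4(i) with $I=\emptyset$, the discrepancy in the second block satisfies
\begin{equation}\label{f} f:=A_2(z-\widetilde x)=A_2u-A_2(\widetilde x-x),\qquad\|f\|_2\lesssim\kappa/r . \end{equation}

We now compare norms. In case (a), with $\nu=\nu(t)$, we have
$$ \|z_\nu\|_1-\|\widetilde x_\nu\|_1=D_t(z)-D_t(\widetilde x). $$
Here $s_t\widetilde x\ge0$ on $\nu$, so (\ref{D2}) gives $D_t(\widetilde x)\le\theta^{2(J-1-R)}\|\pi^\nu\|_1\lesssim r\|\delta_\nu\|_2$. In case (b),
$$ \|\widetilde x_\nu\|_1-\|z_\nu\|_1\le\|u_{\nu\cap S}\|_1+\|\delta_\nu\|_2/r. $$
There are at most $r^{10}k$ such cells, and they do not meet $S_0$. By (\ref{cone}), (\ref{basic}) and the Cauchy--Schwarz inequality, these right sides have sum $\lesssim r^2\sqrt k\kappa$. In case (c), $\|\widetilde x_\nu\|_1\le\|z_\nu\|_1$. Adding over all cells yields
\begin{equation}\label{comp} \sum_{t\in S_1}D_t(z)\lesssim(\|z\|_1-\|\widetilde x\|_1)^++r\sqrt k\,\kappa . \end{equation}

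\emph{Step 2: the critical depth.} Let
$$ I=\{t\in S_1:\ |\widetilde x_t|\ge L\|f\|_2/\sqrt k\}. $$
Every $t\in S_0\setminus I$ has $|x_t|\le L\|f\|_2/\sqrt k+\|\delta_{\nu(t)}\|_2/r$. Hence
\begin{equation}\label{small} \|x_{S_0\setminus I}\|_1\lesssim\sqrt k\,\kappa/r . \end{equation}
Let $a$ be the largest integer in $[0,\bar a]$ with
\begin{equation}\label{sub} 2|I|a\Lambda\le(1-10\theta)m_2 . \end{equation}
Put $\ell=\ell_a$, $N=\bigcup_{t\in I}N_\ell(t)$ and $F=\big(\bigcup_{t\in I}\nu(t)\big)\setminus N$. We claim that
\begin{equation}\label{far} \|u_F\|_1\lesssim\sqrt k\,\kappa/r . \end{equation}
Every index in $F$ has weight at least $\theta^{2\ell+2}$. If $a+50>\bar a$, then $\ell<54R$ by (\ref{grid}), and (\ref{far}) follows from (\ref{basic}).

Suppose that $a+50\le\bar a$. Then (\ref{sub}) fails for $a+1$, and $a+1\le1/\theta$. Therefore
$$ 2|I|(a+50)\Lambda\ge(1+49\theta)(1-10\theta)m_2\ge(1+20\theta)m_2 . $$
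Apply Lemma 3.4(ii) with $a+50$ in place of $a$, the signs $s_t$, and the vector $f$ in (\ref{f}). It gives $v=\sum_{t\in I}v^t$ with
$$ A(\widetilde x+v)=Az,\qquad s_tv^t\in P_{\ell-52R}(t),\qquad\mu_{\nu(t)}(v^t)=0,\qquad\|v^t\|_1\le L\|f\|_2/\sqrt k\le|\widetilde x_t| . $$
For $t\in I$, both $s_t\widetilde x$ and $s_t(\widetilde x+v)$ are nonnegative on $\nu(t)$. The minimality of $z$ and (\ref{D2}) now give
\begin{align*}
\|z\|_1-\|\widetilde x\|_1&\le\|\widetilde x+v\|_1-\|\widetilde x\|_1=\sum_{t\in I}\big(D_t(\widetilde x+v)-D_t(\widetilde x)\big)\\
&\le\theta^{2(\ell-52R)}\|v\|_1\lesssim\theta^{2\ell}\sqrt k\,\kappa/r .
\end{align*}
Insert this into (\ref{comp}). Using (\ref{D1}) and $r^2\le\theta^{2\ell}$, we obtain
$$ \theta^{2\ell+2}\|u_F\|_1\le\sum_{t\in S_1}D_t(z)\lesssim\theta^{2\ell}\sqrt k\,\kappa/r . $$
This proves (\ref{far}).

\emph{Step 3: the second block detects the remaining error.} The set $\overline N$ has three parts. The first is $F$. The second consists of the cells that do not meet $S_0$; there $u$ has $\ell_1$-norm $\lesssim\sqrt k\kappa$ by (\ref{basic}). The third consists of the cells $\nu(t)$ with $t\in S_0\setminus I$; there (\ref{D1}) gives
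$$ \|u_{\nu(t)}\|_1\le2|x_t|+D_t(z)+\|\delta_{\nu(t)}\|_2 . $$
By (\ref{basic}), (\ref{small}) and (\ref{far}), we conclude that $\|u_{\overline N}\|_1\lesssim\sqrt k\kappa/r$.

For $t\in I$, (\ref{D1}) gives
$$ \|u_{\nu(t)\setminus\{t\}}\|_1=\|z_{\nu(t)}\|_1-|z_t|\le|u_t|+D_t(z)+\|\delta_{\nu(t)}\|_2 . $$
Hence $\|u_{N\setminus I}\|_1\le\sqrt{|I|}\,\|u\|_2+Y$ for some $Y\lesssim\sqrt k\kappa$. Lemma 3.4(i), together with (\ref{sub}) and (\ref{logs}), yields
$$ (1-\theta)\|u\|_2\le\|A_2u\|_2+(1-5\theta)\|u\|_2+L\,(Y+\|u_{\overline N}\|_1)/\sqrt k . $$
Thus $\|u\|_2\lesssim\kappa/r=\kappa_0/r+r^2\|u\|_2$. The last term is absorbed as before. \hfill$\Box$

\medskip
We now prove the main result.

\medskip
\textbf{Theorem 4.3.} \emph{For every $\eta\in(0,1)$ there is $C$ with the following property. Let $k\ge1$, $K\ge C$ and $n/k\ge K^C$. Then there are a matrix $A\in\R^{m\times n}$ of rank $m$, with columns of norm at most $1$ and}
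$$ m\le(1+\eta)\,\frac{k\log(n/k)}{\log K}, $$
\emph{and a family $\mathcal S$ containing at least a fraction $1-\eta$ of all $k$-sets, such that the following hold for every $x$ supported on a member of $\mathcal S$.}

(i) \emph{Every $\ell_1$-minimal vector $z$ satisfies}
\begin{equation}\label{main} \|z-x\|_2+\frac{\|z-x\|_1}{\sqrt k}\le K\Big(\|Az-Ax\|_2+\frac{(\|z\|_1-\|x\|_1)^+}{\sqrt k}\Big). \end{equation}

(ii) \emph{For every $e\in\R^m$, every solution $x^*$ of (\ref{BP}) with $y=Ax+e$ satisfies}
$$ \|x^*-x\|_2+\|x^*-x\|_1/\sqrt k\le K\|e\|_2 . $$

(iii) \emph{Every $z\in\R^n$ satisfies (\ref{main}) with $K^2$ in place of $K$.}

\medskip
\emph{Proof.} Choose $\theta$ small in terms of $\eta$, and then $C$ large. Put
$$ d=\Big\lceil(1+\eta/2)\frac{\log(n/k)}{\log K}\Big\rceil,\qquad J=\Big\lceil\frac{\log(n/B)}{\log Q}\Big\rceil . $$
Then (\ref{nJ}) holds and $d\ge C$. The bounds on $Q$ give
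\begin{equation}\label{J} \frac{\frac12\log K-1}{\log(1/\theta)}\le J\le1+\frac{\log K}{(1+\eta/2)\log(1/(5\theta))}. \end{equation}
So $d$ and $J$ are as large as required. Also $m=m_1+m_2\le(1+101\theta)dk+2\le(1+\eta)m_0$.

By Lemmas 3.2--3.4 and averaging over $S$, some realization of (\ref{A}) has the following property. All $k$-sets, except for a fraction at most
$$ 5\theta^{-13}e^{-\theta^2d}+2e^{-\theta^4dk}\le\eta, $$
are admissible and satisfy the conclusions of Lemmas 3.3 and 3.4. Let $\mathcal S$ consist of these sets. Lemmas 4.1 and 4.2, with (\ref{l1l2}), give (i) with a constant $\lesssim1/r$ and (iii) with a constant $\lesssim1/r^2$.

For (ii), write $e=(e_1,e_2)$. Lemma 3.3(iii) gives $v'$ with $A_1v'=e_1$ and $\|v'\|_2+\|v'\|_1/\sqrt k\lesssim\|e\|_2$. Lemma 3.4(i) with $I=\emptyset$ shows that $\|e_2-A_2v'\|_2\lesssim\|e\|_2$. Lemma 3.4(ii) applies with $I=S_0$ and $a=1$, because $|S_0|\ge k/2$ and $\Lambda\ge d$. It gives $v''$ with $A_1v''=0$, $A_2v''=e_2-A_2v'$ and $\|v''\|_1\lesssim\sqrt k\|e\|_2$. Thus $A(v'+v'')=e$. In particular $A$ has rank $m$, and $x+v'+v''$ is feasible for (\ref{BP}). Hence $(\|x^*\|_1-\|x\|_1)^+\lesssim\sqrt k\|e\|_2$, and (ii) holds with a constant $\lesssim1/r$.

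The columns of $A$ have norm $\lesssim1$, by Lemmas 3.3(ii) and 3.4(i). Dividing $A$ by its largest column norm therefore preserves all these bounds. So there is an absolute $C_0$ such that (i) and (ii) hold with $K_1=L^{C_0}/r$, and (iii) holds with $K_1^2$. By (\ref{J}),
$$ \log K_1\le(1+2C_0\theta)\Big(\log(1/\theta)+\frac{\log(1/\theta)}{\log(1/(5\theta))}\cdot\frac{\log K}{1+\eta/2}\Big). $$
The coefficient of $\log K$ is less than $1$ if $\theta$ is small enough. Then $K_1\le K$ once $C$ is large. \hfill$\Box$

\medskip
Permuting the columns at random, and changing their signs at random, gives a result for arbitrary data.

\medskip
\textbf{Corollary 4.4.} \emph{For every $\eta\in(0,1)$ there is $C$ with the following property. If $K\ge C$ and $n/k\ge K^C$, there is a random matrix $A$ with at most $(1+\eta)m_0(k,n,K)$ rows and with columns of norm at most $1$ such that, for each $x\in\R^n$, both of the following hold with probability at least $1-\eta$.}

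(i) \emph{For all $e$ and all $1\le q\le p\le2$, every solution $x^*$ of (\ref{BP}) with $y=Ax+e$ satisfies}
$$ \|x-x^*\|_p\le K\big(k^{1/p-1/q}\sigma_k(x)_q+k^{1/p-1/2}\|e\|_2\big). $$

(ii) \emph{Whenever $\|Ax-y\|_2\le\varepsilon$, every solution $x^*$ of (\ref{QC}) satisfies}
$$ \|x-x^*\|_2\le K\big(\sigma_k(x)_1/\sqrt k+\varepsilon\big). $$

\medskip
\emph{Proof.} Apply Theorem 4.3 with $\beta=\eta/10$, $k'=k+\lfloor\beta k\rfloor$ and $K'=K^{1-\beta}$ in place of $\eta$, $k$ and $K$. The number of rows is at most $(1+\beta)^2(1-\beta)^{-1}m_0\le(1+\eta)m_0$. Multiply the matrix on the right by a uniformly random signed permutation matrix, and call the product $A$.

Let $S$ index the $k'$ largest entries of $|x|$, and put $v=x_{\overline S}$. With probability at least $1-\beta$, the conclusions of Theorem 4.3 hold for $A$ and $x_S$. The random signs give $\E\|Av\|_2^2\le\|v\|_2^2$, so $\|Av\|_2\le\beta^{-1/2}\|v\|_2$ with probability at least $1-\beta$. Assume that both events occur.

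Since $k'-k+1\ge\beta k$, we have $\|v\|_\infty\le(\beta k)^{-1/q}\sigma_k(x)_q$. Also $\|v\|_q\le\sigma_k(x)_q$. Hence
\begin{equation}\label{tail} \|v\|_s\le\beta^{-1/2}k^{1/s-1/q}\sigma_k(x)_q\qquad(q\le s\le2). \end{equation}
In (i) we have $y=Ax_S+(Av+e)$. Theorem 4.3(ii) and H\"older's inequality give
$$ \|x^*-x_S\|_p\le(k')^{1/p-1/2}K'\big(\beta^{-1/2}\|v\|_2+\|e\|_2\big). $$
Using (\ref{tail}) with $s=2$ and $s=p$, we obtain (i) with the constant $3K'/\beta$.

In (ii), $x^*$ is $\ell_1$-minimal, $\|x^*\|_1\le\|x_S\|_1+\sigma_k(x)_1$, and $\|A(x^*-x_S)\|_2\le2\varepsilon+\|Av\|_2$. Theorem 4.3(i) and (\ref{tail}) give (ii) with the same constant. Finally, $3K'/\beta\le K$ for large $C$. \hfill$\Box$

\medskip
Merging Theorem 2.3 with Corollary 4.4, and letting $\eta$ tend to zero slowly, answers the question in the introduction.

\medskip
\textbf{Corollary 4.5.} \emph{Consider a sequence of triples $(k,n,K)$ with $k<n$, $K\to\infty$ and $\log K/\log(n/k)\to0$. Let $\rho\to0$ sufficiently slowly. For every type $(p,q)$, the least number of rows of a $(K,\rho)$-stable pair $(A,\Delta)$ is}
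$$ (1+o(1))\,\frac{k\log(n/k)}{\log K}. $$
\emph{The same is true if $\Delta$ is required to be standard $\ell_1$-minimization.}

\medskip
\textbf{Remark 4.6.} For $k\geq2$ and large $K$, the exceptional supports in Theorem 4.3 cannot be removed. Otherwise (\ref{BP}) would recover every $k$-sparse vector from fewer than $ck\log(n/k)$ measurements, contrary to \cite{LN,FPRU}. The proof shows that their fraction is at most $e^{-c'm/k}$, where $c'>0$ depends on $\eta$.

\section{Error bounds of Hoffman type}

The usual proofs of stability use the minimality of $x^*$ only through its objective value. They therefore establish more than stability, namely a bound
\begin{equation}\label{HB} \|z-x\|_1\le H\,(\|z\|_1-\|x\|_1)\qquad\text{for all $z$ with }Az=Ax. \end{equation}
For example, the stable NSP at $S$ with constant $\varrho<1$ gives (\ref{HB}) for all $x$ supported on $S$, with $H=(1+\varrho)/(1-\varrho)$; see \cite[Section 4.2]{FR}.

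The Robinson constant $\gamma$ in \cite[Theorem 3.2]{ZJL} behaves in the same way. Let a $k$-sparse $x$ be the unique solution of (\ref{BP}). Hoffman's lemma, applied to a feasible $z$ and an optimal dual vector, gives $\|z-x\|_2\le\gamma(\|z\|_1-\|x\|_1)$. As in (\ref{l1l2}), this implies (\ref{HB}) with $H=2\gamma\sqrt k+1$. Here $2\gamma\sqrt k$ is the stability constant of \cite{ZJL} in the normalization (\ref{ST}).

We show that the square in Theorem 4.3(iii) is unavoidable. The tool is a form of Dudley's approximation theorem with controlled dependence on the dimension.

\medskip
\textbf{Lemma 5.1.} (Nasz\'odi, Nazarov and Ryabogin \cite{NNR}) \emph{There is an absolute constant $C_1\geq1$ with the following property. If $Y$ is an origin-symmetric convex body of dimension at most $m$ and $0<\alpha<1/2$, then some polytope $P$ with at most $(C_1/\alpha)^{m/2}$ vertices satisfies $(1-\alpha)Y\subseteq P\subseteq Y$.}

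\medskip
\textbf{Theorem 5.2.} \emph{For every $\eta\in(0,1)$ there is $C$ such that the following holds when $H\ge C$ and $n/k\ge H^C$. Let $m$ be the least number of rows of a matrix that, for at least half of the $k$-sets $S$, satisfies (\ref{HB}) at every $x$ supported on $S$. Then}
$$ (2-\eta)\,m_0(k,n,H)\le m\le(2+\eta)\,m_0(k,n,H). $$

\medskip
\emph{Proof.} The upper bound is Theorem 4.3(iii), with $K=\sqrt H$ and $\eta/2$ in place of $\eta$.

For the lower bound, let $S$ be one of the given sets. Apply (\ref{HB}) with $x=\one_S$ and $z-x$ a small positive multiple of a null vector $v$. This gives
$$ \ip{\one_S}v+(1-1/H)\|v_{\overline S}\|_1\ge0\qquad\text{whenever }Av=0. $$
By separation, there is $\zeta_S\in\R^m$ such that $A^T\zeta_S$ equals $1$ on $S$ and has absolute value at most $1-1/H$ elsewhere.

Put $\beta=\eta/8$. For a fixed $S$, the number of $k$-sets $S'$ with $|S'\setminus S|<\beta k$ is at most
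$$ 2^k\big(en/(\beta k)\big)^{\beta k}\le(2e)^k(n/k)^{\beta k}. $$
There are at least $\frac12(n/k)^k$ given sets. A greedy choice among them yields a family $\mathcal F$ with
$$ |\mathcal F|\ge11^{-k}(n/k)^{(1-\beta)k} $$
and $|S'\setminus S|\ge\beta k$ for distinct members. Let $y_S=A\one_S/k$. For distinct $S,S'\in\mathcal F$,
$$ \ip{\zeta_S}{y_S}=1,\qquad|\ip{\zeta_S}{y_{S'}}|\le1-\beta/H . $$

Apply Lemma 5.1 to $Y=\mathrm{conv}\{\pm y_S:S\in\mathcal F\}$, within its linear span, with $\alpha=\beta/(3H)$. Fix a representation of each vertex of $P$ as a convex combination of the points $\pm y_S$. For each $S\in\mathcal F$, some vertex has inner product at least $1-\alpha$ with $\zeta_S$. Its representation must put weight at least $2/3$ on $y_S$. So different sets require different vertices, and
$$ (1-\beta)k\log(n/k)-k\log11\le\tfrac m2\log(3C_1H/\beta). $$
This gives the lower bound when $C$ is large. \hfill$\Box$

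\section{Conclusions}

When the design matrix can be chosen, standard $\ell_1$-minimization achieves a large stability constant $K$ with $(1+o(1))k\log(n/k)/\log K$ measurements, and no other method can do better to first order. The program uses no prior distribution of the data and no knowledge of the noise level. The optimal constant is a property of exact minimizers: error bounds in terms of the objective gap require twice as many measurements.

The results are asymptotic. The constant $C(\eta)$ produced by the proof is very large, and the matrix is not explicit. It remains open to find the exact leading constant for a fixed moderate $K$, and to decide whether $\ell_1$-minimization is still optimal there.

\end{document}
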